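\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\hh}{\mathfrak{h}}

\begin{document}
\title{Random Strict Partitions with Arbitrary Weights\\
and Universality of the Macdonald Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study random strict partitions with pair interaction
$\big(\frac{x-y}{x+y}\big)^2$ and an arbitrary one-particle weight $\psi$.
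For a special family of weights, Petrov obtained a gamma kernel limit on the
lattice and a Macdonald kernel limit on the half-line. We treat all weights.
The lattice limit always exists and has an integrable kernel. A nonempty limit
under a continuously varying dilation exists if and only if $x\psi(x)$, after
removal of an exponential factor, has a positive finite Ces\`aro limit. The
only such limits are the Macdonald processes and their scale-invariant
degenerations. We also extend the gamma kernel to two parameters and prove limit
theorems for partitions of a fixed size.
\end{abstract}

\section{Introduction}

This paper classifies the scaling limits of a class of determinantal point
processes on $\Z_{>0}=\{1,2,\dots\}$. The class was singled out by Petrov
\cite{Petrov2010}, who found the limits for one family of its members.
General facts about determinantal processes can be found in
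\cite{Soshnikov,HKPV}.

\subsection{A model with an arbitrary weight}

We regard a strict partition as the finite set $X\subset\Z_{>0}$ of its parts.
The \emph{size} $|X|$ is the sum of the parts, and $\max\emptyset:=0$.
A \emph{weight} is any function $\psi\colon\Z_{>0}\to[0,\infty)$ with
$t_*:=\limsup_{x\to\infty}x^{-1}\log\psi(x)<+\infty$. For $t>t_*$ set
\begin{equation}\label{P}
\PP_t(X):=\frac1{Z(t)}\prod_{\substack{x,y\in X\\x<y}}
\Big(\frac{x-y}{x+y}\Big)^2\prod_{x\in X}\psi(x)e^{-tx},
\end{equation}
where $Z(t)$ is the normalizing constant. We are interested in the limit
$t\searrow t_*$. The value $t_*=-\infty$ is allowed. If $t_*$ is finite, then
replacing $\psi(x)$ by $\psi(x)e^{-t_*x}$ only shifts $t$. We call a weight
\emph{normalized} if $t_*=0$.

The basic example is the normalized weight
\begin{equation}\label{psinu}
\psi^\nu(x)=\frac{\cos\pi\nu}{2\pi}\,
\frac{\Gamma(x+\frac12+\nu)\Gamma(x+\frac12-\nu)}{(x!)^2},
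\qquad \nu=\sqrt{\tfrac14-\al},\quad \al>0,
\end{equation}
for which $Z(t)=(1-e^{-t})^{-\al/2}$. In this case $\PP_t$ conditioned on
$|X|=n$ is Borodin's measure $\mathsf M_n^{(\al)}$ \cite{Borodin1997}, which
comes from projective representations of symmetric groups. Note that
$\al\mapsto\cos\pi\nu$ is a bijection of $(0,\infty)$ onto itself.

\subsection{Point processes}

For the weight \eqref{psinu}, the correlation kernel of $\PP_t$ is computed in
\cite{Petrov2010}, where the parameter is $\xi=e^{-t}$. Detailed proofs and a
dynamical extension are in \cite{Petrov2011}. Two limits are found there as
$t\searrow0$. The configuration $X$ itself converges to a process with a kernel
built from gamma functions \cite[Theorem 3.1]{Petrov2010}. The dilated
configuration $tX$ converges to the determinantal process $\mathcal P_\nu$ on
$\R_{>0}$ with the \emph{Macdonald kernel}
\begin{equation}\label{macdonald}
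\mathcal K_\nu(u,v)=\frac{\sqrt{uv}\,\cos\pi\nu}{\pi^2}\,
\frac{uK_{\nu+1}(\frac u2)K_\nu(\frac v2)-vK_{\nu+1}(\frac v2)K_\nu(\frac u2)}
{u^2-v^2}
\end{equation}
\cite[Theorem 3.2]{Petrov2010}. This kernel goes back to Olshanski
\cite{Olshanski1998}. Here and below, convergence of point processes means
convergence in law for the vague topology.

\subsection{Correlation kernels}

\subsubsection{The pre-limit kernels}

For every weight, the kernel of $\PP_t$ is integrable in the variables
$x^2,y^2$. It is a Wronskian of two solutions of a Schr\"odinger equation with
potential $-2(\log Z)''$ (\S\ref{ss:kernel}). An explicitly solvable potential
gives a two-parameter extension of \eqref{psinu} and of both lattice kernels of
\cite{Petrov2010} (\S\ref{ss:gamma}).

\subsubsection{Limit transitions}

The lattice limit exists for every weight (\S\ref{ss:lattice}). It is not
universal: distinct normalized weights give distinct limits.

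Our main result, Theorem \ref{thm:main}, concerns the large parts. Let the
weight and the continuous scale $b(t)\to\infty$ be arbitrary. If $X/b(t)$ has a
nonempty limit, then $t_*$ is finite and the normalized weight satisfies
\begin{equation}\label{cesaro}
\lim_{N\to\infty}\frac1N\sum_{x\le N}x\psi(x)=c\in(0,\infty).
\end{equation}
Conversely, \eqref{cesaro} implies that $tX$ converges to $\mathcal P_\nu$ with
$\cos\pi\nu=2\pi c$. The same condition is equivalent to the existence of a
nondegenerate limit law for the dilated largest part alone, and to regular
variation of $Z$ with a negative index. The theorem also lists all admissible
scales and all limits. It concerns dilations only: limits of $(X-a(t))/b(t)$
with a nontrivial centering are not considered.

In \S\ref{ss:fixed} we show that the small and the large parts are
asymptotically independent. We also pass to partitions of a fixed size, under
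the additional assumption that $x\psi(x)$ stays between two positive constants
for large $x$. In particular, the gamma kernel describes the small parts under
Borodin's measures themselves, with no mixing over $n$.

\subsection{Comparison with other models}

\subsubsection{Solitons}

For a finitely supported weight, $Z(t)$ is the Kay--Moses determinant
\cite{KayMoses}, that is, a multisoliton tau function of the KdV equation.
Loutsenko and Spiridonov \cite{LS} interpreted such functions as partition
functions of lattice gases. The differential equation in \S\ref{ss:kernel}
belongs to this classical theory, and we derive it by Krichever's uniqueness
argument (see \cite{Zabrodin}). Lemma \ref{lem:inverse} is a version of
uniqueness in inverse scattering \cite{Marchenko}.

\subsubsection{Universality theorems}

The earlier limit theorems for \eqref{P} that we know of rely on exact formulas
for special weights. So do the related results for $z$-measures \cite{BO} and
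the recent edge limits of shifted Schur measures \cite{AK}. Closest in spirit to
Theorem \ref{thm:main} is the work of Eichinger, Luki\'c and Woracek \cite{ELW},
who give necessary and sufficient conditions for scaling limits of
Christoffel--Darboux kernels. Their setting is different, since our kernels are
not projections, but we also work with limit points of dilations of a measure.
Comparison of kernels by monotonicity in the measure is an idea of Lubinsky
\cite{Lubinsky}.

Without the interaction, conditions such as \eqref{cesaro} are familiar from
Karamata's theorem and from logarithmic combinatorial structures \cite{ABT}.
Limit laws of exponentially tilted distributions on the line are classified in
\cite{BKR}. The main difficulty in our case is that the surrounding particles
can screen a very large weight. Proposition \ref{prop:apriori} shows that this
does not happen when a scaling limit exists.

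\section{The kernel for an arbitrary weight}

\subsection{The process as an L--ensemble}\label{ss:L}

Let $w$ be a finite, purely atomic measure on $\R_{>0}$. Define $\PP^w$ and
$Z(w)$ by \eqref{P} with $\psi(x)e^{-tx}$ replaced by $w(x):=w(\{x\})$. For any
measure $w$ we write
\[
w_s(dx):=e^{-sx}w(dx),\qquad (D_yw)(A):=w(yA),
\]
and $w|_A$ for the restriction to $A$. Thus $\PP_t=\PP^{\psi_t}$. If $X$ has
law $\PP^w$, then $X/y$ has law $\PP^{D_yw}$, and conditioning on $X\subset A$
gives $\PP^{w|_A}$. Put
\[
B_X(\ka):=\prod_{x\in X}\frac{\ka-x}{\ka+x}.
\]
We have $|B_X|\le1$ in the right half-plane. Hence for $\ka>0$,
\begin{equation}\label{Bbounds}
|B_X'(\ka)|\le1/\ka,\qquad |1-B_X(\ka)|\le2|X|/\ka.
\end{equation}
Adding a new point $x$ to $X$ multiplies its probability by $w(x)B_X(x)^2$, and
$B_X(x)=0$ for $x\in X$. This gives the Georgii--Nguyen--Zessin formula
(cf.\ \cite{GY})
\begin{equation}\label{GNZ}
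\EE^w\sum_{x\in X}\varphi(x,X\setminus x)
=\int\EE^w\big[B_X(x)^2\varphi(x,X)\big]\,w(dx).
\end{equation}

By \cite[\S2.1]{Petrov2010}, $\PP^w$ is the L--ensemble of the matrix
$\LL(x,y)=2\sqrt{xy\,w(x)w(y)}/(x+y)$. So $Z(w)=\det(1+\LL)$, and $\PP^w$ is
determinantal with kernel $\KK=\LL(1+\LL)^{-1}$. The unit vectors
$\eta_x(r):=\sqrt x\,e^{-rx/2}$ of $L^2(\R_{>0},dr)$ satisfy
$\langle\eta_x,\eta_y\rangle=2\sqrt{xy}/(x+y)$. Set
\begin{equation}\label{k}
H_w:=\int\langle\,\cdot\,,\eta_x\rangle\,\eta_x\,w(dx),\qquad
k_w(x,y):=\big\langle(1+H_w)^{-1}\eta_x,\eta_y\big\rangle.
\end{equation}
If $T$ sends the basis vector $\delta_x$ to $\sqrt{w(x)}\,\eta_x$, then
$\LL=T^*T$ and $H_w=TT^*$. Therefore $Z(w)=\det(1+H_w)$ and
$\KK(x,y)=\sqrt{w(x)w(y)}\,k_w(x,y)$. In other words, $k_w$ is the correlation
kernel with respect to $w$. Clearly $|k_w|\le1$ and
$k_{D_yw}(u,v)=k_w(yu,yv)$.

\begin{lemma}\label{lem:compare}
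For all $y>0$ and $A\subset\R_{>0}$ the following hold.

{\rm(1)} $k_w(y,y)=\EE^wB_X(y)^2$.

{\rm(2)} If $w'\ge\ep w$ with $0<\ep\le1$, then
$k_{w'}(y,y)\le\ep^{-1}k_w(y,y)$.

{\rm(3)} $k_w(y,y)\ge k_{w|_A}(y,y)\,\EE^wB_{X\setminus A}(y)^2$.

{\rm(4)} $e^{-w(A)}\le\PP^w(X\cap A=\emptyset)\le\exp(-\EE^w\#(X\cap A))$.
\end{lemma}

\begin{proof}
For (1), both sides equal $Z(w+\delta_y)/Z(w)-1$. Claim (2) follows from
$1+H_{w'}\ge\ep(1+H_w)$. Given $X\setminus A=Y$, the law of $X\cap A$
corresponds to the measure $B_Y^2\,w|_A\le w|_A$, so (3) follows from (1) and
(2). In (4) use $Z(w)\le Z(w|_{A^c})\prod_{x\in A}(1+w(x))$ and
$\det(1-\KK_A)\le e^{-\operatorname{tr}\KK_A}$.
\end{proof}

\subsection{Correlation kernel of the process $\PP_t$}\label{ss:kernel}

Primes denote derivatives in $t$. For $t>t_*$ and $\operatorname{Re}\ka>0$ put
\[
V(t):=(\log Z)''(t),\qquad f_t(\ka):=\EE_tB_X(\ka),\qquad
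\ee_t(\ka):=e^{-t\ka/2}f_t(\ka).
\]

\begin{theorem}\label{thm:kernel}
For every weight, $\ee_t(\ka)$ is the solution of
\begin{equation}\label{ODE}
\ee''=\big(\tfrac14\ka^2-2V\big)\,\ee
\end{equation}
that is asymptotic to $e^{-t\ka/2}$ as $t\to+\infty$. The kernel of $\PP_t$ is
\begin{equation}\label{Kt}
\begin{split}
\KK_t(x,y)&=\sqrt{xy\,\psi(x)\psi(y)}\int_t^\infty\ee_s(x)\ee_s(y)\,ds\\
&=4\sqrt{xy\,\psi(x)\psi(y)}\;
\frac{\ee_t(x)\ee_t'(y)-\ee_t'(x)\ee_t(y)}{x^2-y^2}.
\end{split}
\end{equation}
Moreover,
\begin{equation}\label{quarter}
\sum_x\psi(x)\,\ee_t(x)^2\le\tfrac14.
\end{equation}
\end{theorem}

Quotients of this kind are extended to the diagonal by continuity.

\begin{proof}
First let $\psi$ have finite support; its points need not be integers. Write
$w=\psi_t$. The function $f_t$ is rational, equals $1$ at infinity, and has at
most simple poles at the points $-x$. Since $B_X(-\ka)=1/B_X(\ka)$, formula
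\eqref{GNZ} shows that the residue at $-x$ is $-2xw(x)f_t(x)$. Hence
\begin{equation}\label{partial}
f_t(\ka)=1-\int\frac{2x}{\ka+x}\,f_t(x)\,\psi_t(dx).
\end{equation}
With $v_x:=\sqrt{xw(x)}$ and $\phi_x:=v_xf_t(x)=\sqrt{x\psi(x)}\,\ee_t(x)$, this
gives $(1+\LL)\phi=v$. As $\LL'=-vv^\top$, we get $\KK_t'=-\phi\phi^\top$.
Integration yields the first line of \eqref{Kt}.

In terms of $\ee_t$, the residue conditions read
$\operatorname{Res}_{\ka=-x}\ee_t(\ka)=-2x\psi(x)\ee_t(x)$. They are preserved
by differentiation in $t$ and by multiplication by $\ka^2$ or $V(t)$. So the
rational function
\[
g:=e^{t\ka/2}\big(\ee''-\tfrac14\ka^2\ee+2V\ee\big)=f''-\ka f'+2Vf
\]
satisfies the same residue conditions as $f$. At infinity,
$f_t=1-2\ka^{-1}\EE_t|X|+O(\ka^{-2})$, and $(\EE_t|X|)'=-V$. Thus $g(\infty)=0$.
It follows that $1+\LL$ annihilates the vector $(v_xg(x))$. This vector is
therefore zero, and so is $g$. This proves \eqref{ODE}. The second line of
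\eqref{Kt} follows by differentiating the Wronskian.

Comparing residues once more, we find
\[
f_t(\ka)f_t(-\ka)=1-\sum_x\frac{4x^2w(x)f_t(x)^2}{x^2-\ka^2}.
\]
Setting $\ka=0$ gives \eqref{quarter}.

For a general weight, pass to the limit from $\psi|_{[1,N]}$. The functions $Z$
and $Zf$ are power series in $e^{-t}$ whose coefficients are dominated by those
of $Z$, so the truncations converge with all derivatives. The matrices $\LL$
converge in norm, and $|\ee_s(x)|\le e^{-sx/2}$ justifies the limit in the
integral.
\end{proof}

\subsection{Weights on the half-line}\label{ss:carleson}

Call a measure $w$ on $\R_{>0}$ a \emph{Carleson weight} if
$\|w\|:=\sup_{u>0}w([u,2u])<\infty$. The Schur test for the kernel
$2\sqrt{xy}/(x+y)$ on $L^2(w)$ gives $\|H_w\|\le C\|w\|$ with an absolute
constant. So \eqref{k} makes sense, and
\begin{equation}\label{klower}
(1+C\|w\|)^{-1}\le k_w(x,x)\le1.
\end{equation}
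The continuous kernel $k_w$ defines a positive contraction of $L^2(w)$, namely
$T^*(1+TT^*)^{-1}T$ with $Tg=\int g(x)\eta_x\,w(dx)$. By the Macchi--Soshnikov
theorem \cite{Soshnikov,HKPV} it is the correlation kernel, with respect to $w$,
of a point process. We again denote this process by $\PP^w$. Since the kernel is
symmetric,
\begin{equation}\label{variance}
\operatorname{Var}\sum_{x\in X}g(x)\le\EE^w\sum_{x\in X}g(x)^2.
\end{equation}

We write $w^n\to w$ for vague convergence with $\sup_n\|w^n\|<\infty$. Every
sequence with bounded norms has a convergent subsequence, and every Carleson
weight is a limit of finitely supported ones. For $s>0$ put
\[
m^w(s):=\EE^{w_s}|X|,\qquad V^w(s):=\operatorname{Var}^{w_s}|X|,\qquad
f^w_s(\ka):=\EE^{w_s}B_X(\ka).
\]
The intensity of $\PP^{w_s}$ is at most $w_s$. Hence $m^w(s)\le C\|w\|/s$ and
$V^w(s)\le C\|w\|/s^2$.

\begin{lemma}\label{lem:cont}
Let $w^n\to w$.

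{\rm(1)} $(1+H_{w^n})^{-1}\to(1+H_w)^{-1}$ strongly, $k_{w^n}\to k_w$ locally
uniformly, and $\PP^{w^n}\to\PP^w$.

{\rm(2)} For $s>0$, the laws of $(X,|X|,\max X)$ under $\PP^{w^n_s}$ converge to
the law under $\PP^{w_s}$. The quantities $m(s)$, $V(s)$, $f_s(\ka)$ converge,
the last one locally uniformly in $\ka>0$.

{\rm(3)} Formula \eqref{GNZ} and Lemma {\rm\ref{lem:compare}(1),(2)} hold for
all Carleson weights, and $\PP^w$ determines $w$.
\end{lemma}

\begin{proof}
(1) The vectors $H_{w^n}\eta_y=\int\frac{2\sqrt{xy}}{x+y}\,\eta_x\,w^n(dx)$
converge in norm, because the integrand is continuous and the tails are
uniformly small. The $\eta_y$ span a dense subspace and the operators are
uniformly bounded. This gives strong convergence of the operators, hence of the
resolvents, and hence the convergence of the kernels. The Laplace functionals
are Fredholm series in which all determinants lie in $[0,1]$, so they converge
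too.

(2) The integrals of $(x+x^2)e^{-sx}$ against $w^n$ outside $[\ep,1/\ep]$ tend
to zero with $\ep$, uniformly in $n$. So the points outside this interval
contribute negligibly to all the quantities in question. Local uniformity
follows from \eqref{Bbounds}.

(3) Take finitely supported $w^n\to w$. It suffices to prove \eqref{GNZ} for
$\varphi(x,X)=g_0(x)\exp(-\sum_{z\in X}g(z))$ with $g_0,g\ge0$ continuous and
compactly supported. The left-hand sides converge by (1) and \eqref{variance}.
On the right, a point $z$ contributes the factor $1-4xz/(x+z)^2$ to $B_X(x)^2$.
So the points outside $[\ep,1/\ep]$ change the expectation by $O(\ep)$,
uniformly in $n$. By (1) and \eqref{Bbounds} the expectations converge locally
uniformly in $x$. This proves \eqref{GNZ} and Lemma \ref{lem:compare}(1). The
proof of Lemma \ref{lem:compare}(2) is unchanged. Finally, $w$ is the intensity
of $\PP^w$ divided by the positive function $\EE^wB_X(x)^2$.
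\end{proof}

\begin{lemma}\label{lem:inverse}
A Carleson weight $w$ is determined by the function $m^w$.
\end{lemma}

\begin{proof}
For finitely supported $w$ we have $m(s)=\int_s^\infty V$, and \eqref{ODE}
integrates to
\[
f_s(\ka)=1-\frac2\ka\int_s^\infty\big(1-e^{-\ka(r-s)}\big)V(r)f_r(\ka)\,dr.
\]
By Lemma \ref{lem:cont}(2) and dominated convergence, these identities and
\eqref{partial} hold for all Carleson weights. So $m$ determines $V$. As $V$ is
integrable at infinity and $|f|\le1$, Gronwall's inequality shows that $V$
determines $f$. By \eqref{partial} we then know the Stieltjes transform of the
finite signed measure $xf_s(x)e^{-sx}w(dx)$, and hence the measure itself.
Finally, $f_s(x)\to1$ locally uniformly as $s\to\infty$, by \eqref{Bbounds}.
\end{proof}

\section{Limit transitions}

\subsection{Limit on the lattice}\label{ss:lattice}

\begin{theorem}\label{thm:lattice}
For every weight, the measures $\PP_t$ converge weakly on $\{0,1\}^{\Z_{>0}}$ as
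$t\searrow t_*$. The limit $\PP_*$ is determinantal with the kernel
\[
\KK_*(x,y)=\sqrt{xy\,\psi(x)\psi(y)}\int_{t_*}^\infty\ee_s(x)\ee_s(y)\,ds.
\]
Off the diagonal it has the form
$\big(\mathsf A(x)\mathsf B(y)-\mathsf B(x)\mathsf A(y)\big)/(x^2-y^2)$.

If $\psi$ is normalized, then
\begin{equation}\label{recover}
\psi(x)=\PP_*(x\in X)\big/\EE_*B_X(x)^2,
\end{equation}
so $\PP_*$ determines $\psi$. In this case $X$ is almost surely infinite if and
only if $\sum\psi(x)=\infty$.
\end{theorem}

\begin{proof}
Since $\KK_t(x,x)\le1$, the function $s\mapsto\sqrt{x\psi(x)}\,\ee_s(x)$ lies in
$L^2(t_*,\infty)$ by \eqref{Kt}. Hence $\KK_t\to\KK_*$ entrywise. The
skew-symmetric matrix $(x^2-y^2)\KK_t(x,y)$ has rank at most two. So does its
limit, which therefore has the stated form.

Let $t_*=0$. By \eqref{quarter},
\[
\sum_x\frac{\KK_*(x,x)}x\le\sum_x\frac{\KK_1(x,x)}x+\frac14<\infty,
\]
and $\KK_t(x,x)\le\KK_*(x,x)$. So $B_X(x)^2$ converges $\PP_*$-almost surely and
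is nonzero for $x\notin X$. Moreover, the distant particles contribute uniformly
little to $\EE_tB_X(x)^2$. We may thus pass to the limit in
$\PP_t(x\in X)=\psi(x)e^{-tx}\EE_tB_X(x)^2$. The denominator in \eqref{recover}
is positive: if $\psi(x)>0$, then $\KK_*(x,x)\ge\KK_1(x,x)>0$, and otherwise
$x\notin X$ almost surely.

The configuration is almost surely finite if $\operatorname{tr}\KK_*<\infty$,
and almost surely infinite otherwise \cite[Theorem 4]{Soshnikov}. We have
$\KK_*(x,x)\le\psi(x)$. If $X$ is finite, then $\EE_*B_X(x)^2\to1$ as
$x\to\infty$, so \eqref{recover} gives $\sum\psi(x)<\infty$.
\end{proof}

\subsection{A two-parameter gamma kernel}\label{ss:gamma}

Let $\nu$ be as in \eqref{psinu}, and let $\mu\in[0,1)\cup i\R$ satisfy
$|\cos\pi\mu|<\cos\pi\nu$. Set
\begin{gather*}
G_\pm(x):=\Gamma\Big(\frac{x+1\pm\nu+\mu}2\Big)
\Gamma\Big(\frac{x+1\pm\nu-\mu}2\Big),\\
\omega(x):=\cos\pi\nu+(-1)^x\cos\pi\mu,\qquad
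\psi^{\mu,\nu}(x):=\frac{4^{x-1}G_+(x)G_-(x)}{\pi^2(x!)^2}\,\omega(x).
\end{gather*}
This weight is positive, and $x\psi^{\mu,\nu}(x)=\omega(x)/2\pi+o(1)$ by
Stirling's formula. For $\mu=\frac12$ it reduces to \eqref{psinu} by the
duplication formula.

\begin{proposition}\label{prop:gamma}
For the weight $\psi^{\mu,\nu}$, with $\xi=e^{-t}$, we have
\begin{equation}\label{Zmunu}
Z(t)=(1-\xi)^{(\nu^2-\frac14)/2}(1+\xi)^{(\mu^2-\frac14)/2},
\end{equation}
and the kernel $\KK_t$ is given by \eqref{Kt} with
\begin{equation}\label{jacobi}
\ee_t(\ka)=\frac{(\tanh\frac t2)^{\frac12+\nu}}{(2\cosh\frac t2)^{\ka}}\;
{}_2F_1\Big(\tfrac{1+\ka+\nu+\mu}2,\tfrac{1+\ka+\nu-\mu}2;1+\ka;
\cosh^{-2}\tfrac t2\Big).
\end{equation}
For $\nu\ne0$ the limit kernel is
\[
\KK_*(x,y)=\frac{\sqrt{xy\,\omega(x)\omega(y)}}{\pi\sin\pi\nu}\,
\frac{G_+(x)G_-(y)-G_-(x)G_+(y)}
{(x^2-y^2)\sqrt{G_+(x)G_-(x)G_+(y)G_-(y)}}.
\]
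\end{proposition}

\begin{proof}
Regard $Z$ and $f$ as formal series in $\xi$. The coefficient of $\xi^n$ in $Z$
is $\psi(n)$ plus a polynomial in $\psi(1),\dots,\psi(n-1)$. So exactly one real
sequence $\psi$ satisfies \eqref{Zmunu}. Coefficientwise, \eqref{ODE} is a
polynomial identity in the values of $\psi$. It therefore holds for this
sequence, and it determines the series $f=1+O(\xi)$. Here
\[
-2V=\frac{\nu^2-\frac14}{4\sinh^2(t/2)}-\frac{\mu^2-\frac14}{4\cosh^2(t/2)}
\]
is the P\"oschl--Teller potential. The solution is \eqref{jacobi}, a Jacobi
function of the second kind in Liouville form \cite[\S2]{Koornwinder}.

The coefficient of $\xi^n$ in $f$ has residue $-2n\psi(n)$ at $\ka=-n$, because
only $X=\{n\}$ contributes to it. In \eqref{jacobi} this residue comes from the
$n$th term of the hypergeometric series. We get
\[
\psi(n)=\frac{(-4)^n(a_+)_n(a_-)_n}{2(n!)^2},\qquad
a_\pm=\frac{1-n+\nu\pm\mu}2.
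\]
Now $(a)_n=\Gamma(a+n)\Gamma(1-a)\sin(\pi a)/\pi$ and
$2\sin\pi a_+\sin\pi a_-=(-1)^n\omega(n)$. Hence $\psi=\psi^{\mu,\nu}$.

As $t\searrow0$, Gauss's connection formula gives
\[
\ee_t(\ka)=2^{-\ka}\Gamma(1+\ka)\sum_\pm\frac{\Gamma(\pm\nu)}{G_\pm(\ka)}
\Big(\frac t2\Big)^{\frac12\mp\nu}\big(1+O(t^2)\big),
\]
and this expansion can be differentiated. Substitute it into \eqref{Kt} and use
$\nu\Gamma(\nu)\Gamma(-\nu)=-\pi/\sin\pi\nu$.
\end{proof}

\subsection{Scaling limits and the Macdonald kernel}\label{ss:main}

Put $\mathcal K_{\nu,s}(u,v):=s\mathcal K_\nu(su,sv)$ for $s>0$, and
\[
\mathcal K_{\nu,0}(u,v):=\frac{\sqrt{uv}\,\cot\pi\nu}{\pi}\,
\frac{(u/v)^\nu-(v/u)^\nu}{u^2-v^2},
\]
extended to $\nu=0$ by continuity. All limits in $t$ below are taken as
$t\searrow t_*$, with $X$ distributed according to $\PP_t$.

\begin{theorem}\label{thm:main}
For an arbitrary weight the following conditions are equivalent.
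\begin{enumerate}
\item[\rm(a)] $t_*$ is finite, and the normalized weight satisfies
\eqref{cesaro}.
\item[\rm(b)] For some continuous function $b(t)\to\infty$, the configuration
$X/b(t)$ converges to a point process on $\R_{>0}$ that is not almost surely
empty.
\item[\rm(c)] For some function $b(t)\to\infty$, the variable $\max X/b(t)$
converges in law to a nonconstant random variable.
\item[\rm(d)] $t_*$ is finite, and there is $\al>0$ such that
$Z(t_*+s\ep)/Z(t_*+\ep)\to s^{-\al/2}$ as $\ep\searrow0$, for every $s>0$.
\end{enumerate}
If they hold, then $2\pi c=\cos\pi\nu$ with $\nu=\sqrt{\frac14-\al}$. Moreover,
for any $b(t)\to\infty$, the configuration $X/b(t)$ has a nonempty limit if and
only if $(t-t_*)b(t)\to s\in[0,\infty)$. This limit is determinantal with the
kernel $\mathcal K_{\nu,s}$. In particular, $(t-t_*)X$ converges to
$\mathcal P_\nu$.
\end{theorem}

\begin{remark}
Continuity cannot be dropped in (b). Let $\psi$ be the indicator of the powers
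of $2$, and let $b(t)$ run through powers of $2$ with $tb(t)\to0$. By Lemma
\ref{lem:cont}, $X/b(t)$ converges to a nonempty process on $2^{\Z}$, although
\eqref{cesaro} fails.
\end{remark}

\subsection{An a priori bound}

Write $N_t(I):=\EE_t\#(X\cap I)$. By \eqref{Kt}, this is a nonincreasing
function of $t$. Below, $C$ denotes positive constants that do not depend on
$x$, $y$, $t$ or $M$.

\begin{proposition}\label{prop:apriori}
Let $r>1$, $q>r^2$, $\delta>0$, and let $\tau(y)>t_*$ decrease to $t_*$ as
$y\to\infty$. Suppose that for all large real $y$,
\begin{equation}\label{hyp}
N_{\tau(y)}([y,r^2y])\le\tfrac12,\qquad N_{\tau(y)}([r^2y,qy])\ge\delta.
\end{equation}
Then $t_*$ is finite and $\tau(y)-t_*\le C/y$. The normalized weight is a
Carleson weight, and it gives mass at least $\delta$ to $[y,qy]$ for all large
$y$.
\end{proposition}

\begin{proof}
We compare the density at $x$ with a quantity that involves only the weight well
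below $x$. For any real $t$ set
\[
h_t(x):=\psi(x)e^{-tx}\,k_{\psi_t|_{(0,x/r]}}(x,x).
\]
Lemma \ref{lem:compare}(2) gives $\KK_t(x,x)\le h_t(x)$ for $t>t_*$. It also
gives, for $t\ge t'$,
\begin{equation}\label{growth}
e^{-(t-t')x}h_{t'}(x)\le h_t(x)\le e^{-(t-t')(1-1/r)x}h_{t'}(x).
\end{equation}

\emph{Step 1.} We claim that for large $y$,
\begin{equation}\label{reverse}
h_{\tau(y)}(x)\le C\,\KK_{\tau(y)}(x,x)\qquad\text{for all }x\ge ry.
\end{equation}
By monotonicity in $t$ and \eqref{hyp},
\begin{equation}\label{sparse}
N_{\tau(y)}([z,r^2z])\le N_{\tau(z)}([z,r^2z])\le\tfrac12
\qquad\text{for all }z\ge y.
\end{equation}
So under $\PP_{\tau(y)}$ the interval $[x/r,rx]$ is empty with probability at
least $\frac12$, and the sum $\sum_{z\in X,\,z>rx}x/z$ has mean at most
$C_1:=\frac12\sum_{j\ge0}r^{-1-2j}$. With probability at least $\frac14$, the
interval is empty and the sum is at most $4C_1$. Since
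\begin{equation}\label{elementary}
\Big(\frac{1-a}{1+a}\Big)^2\ge e^{-Ca}\qquad\text{for }0\le a\le1/r,
\end{equation}
on this event $B_{X\cap(x/r,\infty)}(x)^2\ge1/C$. Lemma \ref{lem:compare}(3)
with $A=(0,x/r]$ now gives \eqref{reverse}.

\emph{Step 2.} Let $I=[r^2y,qy]$ and $\Delta=\tau(y)-\tau(ry)$. Apply
\eqref{hyp} and \eqref{growth}, and then \eqref{reverse} and \eqref{sparse} with
$ry$ in place of $y$:
\[
\delta\le\sum_{x\in I}h_{\tau(y)}(x)
\le e^{-(1-1/r)y\Delta}\sum_{x\in I}h_{\tau(ry)}(x)
\le Ce^{-(1-1/r)y\Delta}.
\]
Thus $\tau(y)-\tau(ry)\le C/y$. Summing over $y,ry,r^2y,\dots$, we see that
$t_*$ is finite and $\tau(y)-t_*\le C/y$. From now on let $t_*=0$.

\emph{Step 3.} For $x\in[ry,r^2y]$, \eqref{growth} and \eqref{reverse} give
\[
h_0(x)\le e^{\tau(y)x}h_{\tau(y)}(x)\le C\,\KK_{\tau(y)}(x,x).
\]
So $h_0$ is a Carleson weight, by \eqref{hyp}. Under $\PP^{\psi|_{(0,M]}}$, a
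site $x\le M$ is occupied with probability at most $h_0(x)$, by Lemma
\ref{lem:compare}(2). The mean size is therefore at most
$\sum_{x\le M}xh_0(x)\le CM$. Take $M=x/r$. By Lemma \ref{lem:compare}(1),
\eqref{elementary} and Jensen's inequality,
\[
h_0(x)\ge\psi(x)\exp\big(-Cx^{-1}\EE^{\psi|_{(0,M]}}|X|\big)\ge\psi(x)/C.
\]
Hence $\|\psi\|<\infty$. The last assertion follows from \eqref{hyp} and
$\KK_t(x,x)\le\psi(x)$.
\end{proof}

If $b(t)\to\infty$ is continuous on $(t_*,t_0]$, we associate with it the
function
\begin{equation}\label{tau}
\tau(y):=\max\{t\le t_0\colon b(t)=y\},\qquad y\ge b(t_0).
\end{equation}
It decreases to $t_*$, and $b(\tau(y))=y$.

\subsection{Proof of Theorem \ref{thm:main}}

Let $\hh^c:=c\,du/u$. Condition \eqref{cesaro} says that
$\int_{(0,v]}u\,(D_y\psi)(du)\to cv$ as $y\to\infty$, for every $v>0$. It is
therefore equivalent to
\begin{equation}\label{haar}
\|\psi\|<\infty\quad\text{and}\quad D_y\psi\to\hh^c\quad(y\to\infty).
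\end{equation}
A \emph{limit point} will mean a limit of $D_{y_n}\psi$ with $y_n\to\infty$.
Whenever $t_*$ is known to be finite, we assume that $t_*=0$.

\subsubsection*{{\rm(a)} implies {\rm(b)}, {\rm(c)} and the description of the
limits}

Define $\nu$ by $\cos\pi\nu=2\pi c$. Under $\PP_t$, the law of $X/b$ corresponds
to the weight $(D_b\psi)_{tb}$. Suppose that $b\to\infty$ and
$tb\to s\in[0,\infty]$ along a sequence. By \eqref{haar} and Lemma
\ref{lem:cont}, $X/b$ converges to $\PP^{\hh^c_s}$, which is empty for
$s=\infty$. Distinct values of $s$ give distinct processes, by Lemma
\ref{lem:cont}(3). So a nonempty limit exists exactly when $tb(t)$ has a finite
limit.

It remains to identify the kernels. The weight $\psi^\nu$ satisfies
\eqref{cesaro} with the same $c$. So $\PP^{\hh^c_1}=\mathcal P_\nu$ by
\cite[Theorem 3.2]{Petrov2010}, and a dilation covers all $s>0$. For $s=0$, use
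the coordinate $a=\log u$. The operator $T^*T$ becomes convolution with
$c/\cosh(a/2)$, whose Fourier transform is $\cos\pi\nu/\cosh\pi p$. The
correlation kernel thus has Fourier transform
$\cos\pi\nu/(\cos\pi\nu+\cosh\pi p)$. So it is convolution with
$\pi^{-1}\cot(\pi\nu)\sinh(\nu a)/\sinh a$, which is $\mathcal K_{\nu,0}$ in the
coordinate $u$.

By Lemma \ref{lem:cont}(2), $t\max X$ converges to the largest point of
$\mathcal P_\nu$. By Lemma \ref{lem:compare}(4) and \eqref{klower}, its
distribution function lies strictly between $0$ and $1$ on $\R_{>0}$. This gives
(c).

\subsubsection*{{\rm(b)} implies {\rm(a)}}

Let $\mathcal P$ be the limit. The numbers of points of $X/b(t)$ in a compact
set are tight. By \eqref{variance}, their means and second moments are then
bounded. So the intensities converge vaguely to the intensity $\rho\neq0$ of
$\mathcal P$, which is locally finite. Multiplying $b$ by a constant, we may
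assume that $\rho(\{1\})=0$ and $\rho((1,\infty))>0$. Then \eqref{hyp} holds for
the function \eqref{tau}, with $r$ close to $1$ and $q$ large. By Proposition
\ref{prop:apriori}, $t_*$ is finite, $\|\psi\|<\infty$ and $y\tau(y)\le C$.

Let $\si$ be a limit point. Passing to a subsequence on which $y\tau(y)$
converges, we get $\mathcal P=\PP^{\si_s}$ for some $s\in[0,C]$. In particular
$\si\ne0$. By Lemma \ref{lem:cont}(3), any two limit points differ by a factor
$e^{\gamma u}$ with $|\gamma|\le C$. Every dilation of a limit point is a limit
point, so $D_a\si=e^{\gamma(a)u}\si$ with a bounded function $\gamma$. Applying
$D_{a'}$ gives
\[
\gamma(aa')=a'\gamma(a)+\gamma(a').
\]
Letting $a'\to\infty$ shows that $\gamma(a)=0$. Thus $\si$ is invariant under
dilations, and $\si=\hh^c$ with $c>0$. Two such measures differ by an
exponential factor only if they coincide. This proves \eqref{haar}.

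\subsubsection*{{\rm(c)} implies {\rm(d)}}

Let $W$ be the limit variable and $F$ its distribution function.

\emph{Step 1: the a priori bound applies.} For $t$ near $t_*$, the equation
$\EE_te^{-\max X/\beta}=\EE e^{-W}$ has a unique solution $\beta(t)$. This
solution is continuous and satisfies $\beta(t)/b(t)\to1$. Both facts follow from
strict monotonicity of the Laplace transforms. So we may take $b$ continuous.

After multiplying $b$ by a constant, $1$ is a continuity point of $F$ and
$0<F(1)<1$. Choose $r>1$ such that $r^2$ is a continuity point and
$F(r^2)<\min\{1,e^{1/2}F(1)\}$. Conditioning on $\max X\le r^2y$ can only
increase the density on $[y,r^2y]$, by Lemma \ref{lem:compare}(2). So Lemma
\ref{lem:compare}(4) gives
\[
N_{\tau(y)}([y,r^2y])\le-\log\PP_{\tau(y)}(\max X<y\mid\max X\le r^2y)
\longrightarrow\log\frac{F(r^2)}{F(1)}<\frac12.
\]
The second inequality in \eqref{hyp} holds for large $q$ because $F(r^2)<1$.
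Thus Proposition \ref{prop:apriori} applies.

\emph{Step 2: $b(t)\asymp1/t$.} As $\|\psi\|<\infty$, the variables $t\max X$
are tight. Since $W$ is not identically zero, $tb(t)$ is bounded above. Suppose
that $tb(t)\to0$ along a sequence. By \eqref{klower} and the lower bound on
$\psi([y,qy])$, we have $N_t((vb(t),1/t])\to\infty$ for every $v>0$. Then
$F\equiv0$ by Lemma \ref{lem:compare}(4), which is absurd.

\emph{Step 3: a functional equation.} Let $t_n\to0$ and
$D_{1/t_n}\psi\to\si$. The measure $\si$ charges every interval $[v,qv]$. Write
$m:=m^\si$ and $m_M:=m^{\si|_{(0,M]}}$. These functions are positive and
continuous, and $m_M\le CM$. Apply Lemma \ref{lem:cont}(2) and Step 2 to
$\PP_{st_n}$. For every $s>0$ we obtain a number $a(s)$ such that
\[
\PP^{\si_s}(\max X\le M)=F(Ma(s)),\qquad s/C\le a(s)\le Cs.
\]
The law on the left depends continuously on $s$. So $a$ is continuous, and it
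takes all positive values. Also $F>0$ on $\R_{>0}$, by Lemma
\ref{lem:compare}(4).

For an atomic weight $w$, the probability of $\max X\le M$ under $\PP^{w_s}$ is
$Z(w_s|_{(0,M]})/Z(w_s)$. Its logarithmic derivative in $s$ is a difference of
two mean sizes. In the limit this yields
\begin{equation}\label{functional}
\log\frac{F(Ma(s))}{F(Ma(1))}=\int_1^s\big(m(s')-m_M(s')\big)\,ds'.
\end{equation}
This holds first for $M$ outside a countable set, and then for all $M$ by right
continuity.

\emph{Step 4: solving the equation.} Let $M\to0$ in \eqref{functional}. We see
that $F(\lambda v)/F(v)$ has a positive finite limit as $v\to0$, for every
$\lambda>0$. The limit is a measurable multiplicative function of $\lambda$. So
it equals $\lambda^\theta$, where $\theta$ depends only on $F$. Moreover,
$\theta\log(a(s)/a(1))=\int_1^sm$. Hence $\theta>0$, the function $a$ is $C^1$,
and
\begin{equation}\label{aode}
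\theta\,a'(s)/a(s)=m(s)>0.
\end{equation}
It now follows from \eqref{functional} that $F$ is $C^1$ on $\R_{>0}$.
Differentiating in $s$, we get
\[
m_M(s)=m(s)\,\chi(Ma(s)),\qquad\chi(v):=1-\frac{vF'(v)}{\theta F(v)}.
\]
By Lemma \ref{lem:compare}(2),
$e^{-M|s-1|}\le m_M(s)/m_M(1)\le e^{M|s-1|}$. Therefore
$\chi(Ma(s))/\chi(Ma(1))\to m(1)/m(s)$ as $M\to0$. As before, the limit must be
a power: $m(s)=m(1)(a(s)/a(1))^{-p}$ for some real $p$. By \eqref{aode},
$a^{p-1}a'$ is constant. Since $a(s)\asymp s$ on all of $\R_{>0}$, this forces
$p=1$ and $a(s)=a(1)s$. So $m(s)=\theta/s$.

In particular, $t_n\EE_{t_n}|X|\to m(1)=\theta$. As $\theta$ does not depend on
the sequence, $-t(\log Z)'(t)\to\theta$. Integration gives (d) with
$\al=2\theta$.

\subsubsection*{{\rm(d)} implies {\rm(a)} with $2\pi c=\cos\pi\nu$}

The function $\log Z$ is convex, so the limit in (d) can be differentiated. This
gives $t\,\EE_t|X|\to\al/2$. For small $t$ we then have $\EE_t|X|\le\al/t$, so
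$|X|\le2\al/t$ with probability at least $\frac12$. On this event
$B_X(x)\ge\frac12$ for $x\in I:=[8\al/t,16\al/t]$, by \eqref{Bbounds}. Hence
\[
\tfrac18e^{-16\al}\psi(I)\le N_t(I)\le\frac t{8\al}\,\EE_t|X|\le\tfrac18,
\]
and $\|\psi\|<\infty$.

By Lemma \ref{lem:cont}(2), every limit point $\si$ satisfies
$m^\si(s)=\al/(2s)$. This applies in particular to the weight $\psi^\nu$, whose
only limit point is $\hh^c$ with $c=\cos(\pi\nu)/2\pi$. By Lemma
\ref{lem:inverse}, $\si=\hh^c$. This proves \eqref{haar} and completes the proof
of the theorem.\qed

\subsection{Joint limit and partitions of a fixed size}\label{ss:fixed}

Let $\mathsf M_n$ be the measure $\PP_t$ conditioned on $|X|=n$. It does not
depend on $t$. Let $\widehat{\mathcal P}_\nu$ be the law of $Y/|Y|$, where $Y$
has law $\mathcal P_\nu$. In the pairs below, the first component is a
configuration on $\Z_{>0}$ and the second is a configuration on $\R_{>0}$.

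\begin{theorem}\label{thm:fixed}
Let $\psi$ be normalized.

{\rm(1)} If \eqref{cesaro} holds, then under $\PP_t$ the pair $(X,tX)$ converges
to $\PP_*\otimes\mathcal P_\nu$, where $\cos\pi\nu=2\pi c$.

{\rm(2)} Suppose that $0<\liminf x\psi(x)\le\limsup x\psi(x)<\infty$. Then $X/n$
has a limit under $\mathsf M_n$ if and only if \eqref{cesaro} holds. In that
case $(X,X/n)$ converges to $\PP_*\otimes\widehat{\mathcal P}_\nu$.
\end{theorem}

Part (2) covers all the weights $\psi^{\mu,\nu}$, and hence Borodin's measures.
It needs some assumption beyond \eqref{cesaro}: for a weight supported on the
even integers, $\mathsf M_n$ is not even defined for odd $n$.

\begin{proof}
(1) Since $\psi_t\to\psi$, the vector $(1+H_{\psi_t})^{-1}\eta_x$ converges in
norm for fixed $x$. The vectors $\eta_{u/t}$ tend weakly to zero, locally
uniformly in $u$. So $k_{\psi_t}(x,u/t)\to0$, and the determinants in the joint
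Laplace functional factor in the limit. As in Lemma \ref{lem:cont}(2), the
convergence holds jointly with that of $t|X|$ to $|Y|$. By (d), $|Y|$ has the
gamma law with shape $\al/2$.

(2) Put $\vartheta(x):=x\psi(x)$. We begin with an observation.

\emph{Mixing.} Suppose that $X/n$ converges under $\mathsf M_n$ to a law
$\mathcal Q$. Let $\si$ be a limit point, and let $Y$ have law $\PP^{\si_1}$.
Then $|Y|>0$ almost surely, because the intensity is infinite. Along the
corresponding sequence $t\to0$, the pair $(t|X|,X/|X|)$ converges under $\PP_t$
to $(|Y|,Y/|Y|)$. In particular $|X|\to\infty$ in probability. Conditioning on
$|X|$ shows that $\widehat Y:=Y/|Y|$ has law $\mathcal Q$ and is independent of
$|Y|$.

\emph{Necessity.} In this situation $\si=\varrho(u)\,du/u$, where $\varrho$ lies
between two positive constants. For a measurable $\gamma\ge0$, apply \eqref{GNZ}
with
$\varphi(u,Y)=u\,\gamma\big(u+|Y|,\frac u{u+|Y|}\big)/B_Y(u)^2$ for $u\notin Y$.
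Since $\si$ has no atoms, we get
\[
\int\EE\,\gamma\Big(u+|Y|,\frac u{u+|Y|}\Big)\varrho(u)e^{-u}du
=\EE\Big[|Y|\sum_{p\in\widehat Y}
\frac{p\,\gamma(|Y|,p)}{B_{\widehat Y\setminus p}(p)^2}\Big].
\]
Let $\zeta$ be independent of $Y$, with density proportional to
$\varrho(u)e^{-u}$. The identity shows that $\zeta+|Y|$ and $\zeta/(\zeta+|Y|)$
are independent, and that the law of the ratio depends only on $\mathcal Q$.

By Lukacs's theorem \cite{Lukacs}, two independent, positive, nonconstant
variables whose sum and ratio are independent have gamma laws with a common
scale. Here $|Y|$ is nonconstant because it is unbounded. So $\varrho(u)$ is a
multiple of $u^{a}e^{a'u}$, and its bounds force it to be a constant $c$. The
ratio then has the beta law with parameters $(1,\al/2)$, where $\al$ corresponds
to $c$ as in Theorem \ref{thm:main}. So $\mathcal Q$ determines $c$. The limit
point is thus unique, and \eqref{haar} holds.

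\emph{Sufficiency.} Assume \eqref{cesaro} and take $t=1/n$. Let $\Phi_1$ depend
on finitely many sites, let $g\ge0$ be continuous and compactly supported in
$\R_{>0}$, and put $\Phi(X)=\Phi_1(X)\exp(-\sum_{x\in X}g(x/n))$. For a
configuration $Y$, write $\Delta=1-|Y|$ and
\[
G_g(Y):=\mathbf 1_{\Delta>0}\,B_Y(\Delta)^2
\exp\Big(-\Delta-g(\Delta)-\sum_{u\in Y}g(u)\Big).
\]
Set $\vartheta(x)=0$ for $x\le0$. On the event $|X|=n$, replace the factor $n$
by $\sum_{x\in X}x$ and apply \eqref{GNZ}:
\begin{equation}\label{local}
n\,\EE_t\big[\Phi(X);\,|X|=n\big]
=\EE_t\big[\vartheta(n-|X|)\,\Phi_1(X)\,G_g(X/n)\big]+o(1).
\end{equation}
The error comes from the event that the added point $n-|X|$ is one of the sites
on which $\Phi_1$ depends. Its probability tends to zero, because the gamma law
has no atom at $1$.

We claim that $\vartheta(n-|X|)$ can be replaced by $c$ in \eqref{local}. We use
a second moment argument of Tur\'an--Kubilius type. Put
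\[
\Psi(X):=\big(\vartheta(n-|X|)-c\big)\Phi_1(X)G_g(X/n),\qquad
S:=\sum_{x\in X\cap[\ep n,n]}\frac1{\vartheta(x)}.
\]
For large $n$, \eqref{klower} and \eqref{variance} give
$\EE_tS\ge C^{-1}\log(1/\ep)$ and $\operatorname{Var}S\le C\,\EE_tS$. Since
$\Psi$ is bounded,
\[
\Big|\EE_t\Psi-\frac{\EE_t[S\Psi]}{\EE_tS}\Big|\le\frac C{\sqrt{\log(1/\ep)}}.
\]
By \eqref{GNZ}, for large $n$,
\[
\EE_t[S\Psi]=\EE_t\Big[\Phi_1(X)\,\frac1n\sum_{\ep n\le x\le n}
\big(\vartheta(n-|X|-x)-c\big)J_{X/n}(x/n)\Big],
\]
where $J_Y(u):=u^{-1}e^{-u}B_Y(u)^2G_g(Y\cup u)$. The function $J_Y$ is bounded
by $1/\ep$ for $u\ge\ep$ and vanishes for $u\ge\Delta$. By \eqref{Bbounds}, for
each $\ep'>0$ it has a modulus of continuity on $[\ep,\Delta-\ep']$ that does not
depend on $Y$. By \eqref{cesaro}, $n^{-1}\sum_{j\in I}(\vartheta(j)-c)\to0$
uniformly over intervals $I\subset[1,n]$. So the inner average tends to zero
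uniformly in $X$. Letting $n\to\infty$ and then $\ep\to0$, we get
$\EE_t\Psi\to0$, as claimed.

The function $G_g$ is continuous under joint convergence of $Y$ and $|Y|$,
except at $|Y|=1$. By part (1), the expression \eqref{local} therefore tends to
$c\,\EE_*[\Phi_1]\,\EE[G_g(Y)]$, where $Y$ has law $\mathcal P_\nu$. We have
$\EE[G_0(Y)]>0$, since $G_0>0$ when $|Y|<\frac12$. Dividing by the case
$\Phi=1$, we find that the $\mathsf M_n$-expectation of $\Phi$ tends to
\[
\EE_*[\Phi_1]\cdot\EE[G_g(Y)]\big/\EE[G_0(Y)].
\]
The configurations $X/n$ have size $1$, so they are tight. Hence $(X,X/n)$
converges to $\PP_*\otimes\mathcal Q$ for some law $\mathcal Q$. The mixing
observation gives $\mathcal Q=\widehat{\mathcal P}_\nu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} H.~Aida and T.~Kimura, \emph{Multicritical scaling limit of shifted
Schur measure}, arXiv:2605.15744.

\bibitem{ABT} R.~Arratia, A.~D.~Barbour and S.~Tavar\'e, \emph{Logarithmic
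combinatorial structures: a probabilistic approach}, European Mathematical
Society, 2003.

\bibitem{BKR} A.~A.~Balkema, C.~Kl\"uppelberg and S.~I.~Resnick, \emph{Limit laws
for exponential families}, Bernoulli \textbf{5} (1999), 951--968.

\bibitem{Borodin1997} A.~Borodin, \emph{Multiplicative central measures on the
Schur graph}, J. Math. Sci. \textbf{96} (1999), 3472--3477; Russian original
1997.

\bibitem{BO} A.~Borodin and G.~Olshanski, \emph{Random partitions and the gamma
kernel}, Adv. Math. \textbf{194} (2005), 141--202.

\bibitem{ELW} B.~Eichinger, M.~Luki\'c and H.~Woracek, \emph{Necessary and
sufficient conditions for universality limits}, arXiv:2409.18045.

\bibitem{GY} H.-O.~Georgii and H.~J.~Yoo, \emph{Conditional intensity and
Gibbsianness of determinantal point processes}, J. Stat. Phys. \textbf{118}
(2005), 55--84.

\bibitem{HKPV} J.~B.~Hough, M.~Krishnapur, Y.~Peres and B.~Vir\'ag,
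\emph{Determinantal processes and independence}, Probab. Surv. \textbf{3}
(2006), 206--229.

\bibitem{KayMoses} I.~Kay and H.~E.~Moses, \emph{Reflectionless transmission
through dielectrics and scattering potentials}, J. Appl. Phys. \textbf{27}
(1956), 1503--1508.

\bibitem{Koornwinder} T.~H.~Koornwinder, \emph{Jacobi functions and analysis on
noncompact semisimple Lie groups}, in: Special functions: group theoretical
aspects and applications, Reidel, 1984, 1--85.

\bibitem{LS} I.~Loutsenko and V.~Spiridonov, \emph{Soliton solutions of
integrable hierarchies and Coulomb plasmas}, J. Stat. Phys. \textbf{99} (2000),
751--767.

\bibitem{Lubinsky} D.~S.~Lubinsky, \emph{A new approach to universality limits
involving orthogonal polynomials}, Ann. of Math. \textbf{170} (2009), 915--939.

\bibitem{Lukacs} E.~Lukacs, \emph{A characterization of the gamma distribution},
Ann. Math. Statist. \textbf{26} (1955), 319--324.

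\bibitem{Marchenko} V.~A.~Marchenko, \emph{Sturm--Liouville operators and
applications}, Birkh\"auser, 1986.

\bibitem{Olshanski1998} G.~Olshanski, \emph{Point processes and the infinite
symmetric group. Part V: Analysis of the matrix Whittaker kernel},
arXiv:math/9810014.

\bibitem{Petrov2010} L.~Petrov, \emph{Random strict partitions and determinantal
point processes}, Electron. Commun. Probab. \textbf{15} (2010), 162--175;
arXiv:1002.2714.

\bibitem{Petrov2011} L.~Petrov, \emph{Pfaffian stochastic dynamics of strict
partitions}, Electron. J. Probab. \textbf{16} (2011), 2246--2295;
arXiv:1011.3329.

\bibitem{Soshnikov} A.~Soshnikov, \emph{Determinantal random point fields},
Russian Math. Surveys \textbf{55} (2000), 923--975.

\bibitem{Zabrodin} A.~Zabrodin, \emph{Lectures on nonlinear integrable equations
and their solutions}, arXiv:1812.11830.

\end{thebibliography}

\end{document}
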